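\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[$W_p$-stability for log-concave sources]{$W_p$-stability of Brenier potentials and maps in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a $\kappa$-strongly log-concave source, and let $u_\mu$ be the zero mean potential of its Brenier map $T_\mu$ onto a target $\mu$. We prove
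\[
\|u_\mu-u_\nu\|_{L^p(\rho)}\le(p-1)\,\kappa^{-1/2}\,W_p(\mu,\nu),\qquad 2\le p<\infty,
\]
which was known for $p=2$. No linear estimate holds for $p<2$, already for the Gaussian in $\R^3$. For the positive part of $u_\mu-u_\nu$ we find the best dimension-free coefficient, the reciprocal of a zero of a parabolic cylinder function. For an arbitrary log-concave source and bounded targets we obtain
\[
\|T_\mu-T_\nu\|_{L^2(\rho)}\le C\,W_p(\mu,\nu)^{p/(2p+2)},\qquad 1\le p<\infty.
\]
The exponent is optimal for every such source in dimension at least two. The limiting estimate with $W_\infty^{1/2}$ fails for the uniform measure on a cube in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a source measure $\rho$ and let $T_\mu=\nabla u_\mu$ be its Brenier map onto a target $\mu$. The H\"older continuity of $\mu\mapsto T_\mu$ with respect to $W_1$ was investigated in \cite{DM,LMe}. For bounded targets and a bounded, compactly supported source density, M\'erigot \cite{Me} reached the exponent $1/4$. In the opposite direction, Letrouit \cite{Le} built a source with disconnected support for which no exponent above $p/(2p+2)$ is possible with respect to $W_p$.

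With respect to $W_2$, the preprint \cite{OA} showed that for the uniform measure on a convex body the potentials are Lipschitz and the maps are $1/3$-H\"older. Ruan \cite{Ru} and, independently, Letrouit and Manole \cite{LMa} proved
\begin{equation}\label{eq:known}
\|u_\mu-u_\nu\|_{L^2(\rho)}\le\kappa^{-1/2}W_2(\mu,\nu)
\end{equation}
for $\kappa$-strongly log-concave sources, and Ruan deduced the exponent $1/3$ for their maps. The linear estimate fails for some log-concave sources \cite{LMa}. Wang and Wang \cite{WW} restored it with a weight, and so obtained the exponent $1/3$ for every log-concave source. For $p>2$ these results give only what follows from $W_2\le W_p$.

The present article treats the whole scale of distances $W_p$. We extend \eqref{eq:known} to $L^p$ and $W_p$ for $2\le p<\infty$, and show that this range is optimal. We also show that Letrouit's exponent $p/(2p+2)$ is attained by every log-concave source for every finite $p$.

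We use the dual form of the linearized Monge--Amp\`ere equation from \cite{LMa,WW}. There \eqref{eq:known} becomes an $L^2$ bound for a vector field in terms of its weighted divergence. We need this bound in $L^q$ with $1<q<2$, uniformly in the potential about which we linearize. Ellipticity is not uniform, so Calder\'on--Zygmund theory does not apply, and two other tools take its place.

The first is an exponential inequality, Lemma \ref{lem:exp}, proved by a contact set argument in the manner of Cabr\'e \cite{Ca}. It leads to the constant that Davis \cite{Da} found for stopped Brownian motion. The second is the obstacle decomposition of Br\'ezis and Strauss \cite{BS}, which we combine with Burkholder's function \cite{Bu,Os}. Obstacle decompositions were applied to dimension-free bounds for Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}. See \cite{BSapp} for later applications, including the norm of the Beurling--Ahlfors transform. We claim no novelty for this second mechanism, only for its use in optimal transport.

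\subsection{Notations}

For $p>1$ we always write $q=p/(p-1)$. Unless another measure is specified, $\|\cdot\|_p$ is the norm of $L^p(\rho)$. The positive and negative parts of $t$ are $t_\pm$. The standard Gaussian measure on $\R^d$ is $\gamma_d$, and $\zeta_\epsilon$ is a symmetric nonnegative mollifier supported in $B(0,\epsilon)$.

For $p>2$ and $\alpha,\beta\ge0$, define
\begin{equation}\label{eq:H}
H(\alpha,\beta)=\int_0^\infty\big(e^{-s\alpha-s^2\beta^2/2}-1+s\alpha\big)s^{-1-q}\,ds.
\end{equation}
The function $H(\cdot,1)$ has exactly one zero $z_q>0$ (Lemma \ref{lem:H}). It is the positive zero of the parabolic cylinder function of order $q$. We put $\Lambda_p=1/z_q$.

\subsection{Main results}

A log-concave source is a probability measure
\begin{equation}\label{eq:source}
d\rho=Z^{-1}e^{-V}dx,\qquad V:\R^d\to[1,\infty]\text{ convex and lower semicontinuous}.
\end{equation}
The condition $V\ge1$ is a normalization. Since $e^{-V}$ is integrable, there is $a>0$ such that
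\begin{equation}\label{eq:growth}
|x|\le aV(x)\quad\text{for all }x.
\end{equation}
Let $U$ be the interior of $\{V<\infty\}$. For $\mu\in\mathcal P_2(\R^d)$, the Brenier--McCann theorem gives a convex function $u_\mu$ on $U$, unique up to a constant, whose gradient $T_\mu$ pushes $\rho$ to $\mu$. Log-concave measures satisfy a Poincar\'e inequality \cite{Bo}, so $u_\mu\in L^2(\rho)$. We normalize by $\int u_\mu\,d\rho=0$.

\begin{theorem}[Strongly log-concave sources]\label{thm:strong}
Assume that $V-\frac\kappa2|x|^2$ is convex, with $\kappa>0$. Let $2\le p<\infty$ and $\mu,\nu\in\mathcal P_p(\R^d)$. Then
\begin{equation}\label{eq:two}
\|u_\mu-u_\nu\|_p\le(p-1)\,\kappa^{-1/2}\,W_p(\mu,\nu).
\end{equation}
If $p>2$, then also
\begin{equation}\label{eq:one}
\|(u_\mu-u_\nu)_\pm\|_p\le\Lambda_p\,\kappa^{-1/2}\,W_p(\mu,\nu).
\end{equation}
\end{theorem}

\begin{theorem}[All log-concave sources]\label{thm:general}
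Assume \eqref{eq:source} and \eqref{eq:growth}.

(i) For $2\le p<\infty$ and $\mu,\nu\in\mathcal P_p(\R^d)$,
\begin{equation}\label{eq:weighted}
\inf_{c\in\R}\Big\|\frac{u_\mu-u_\nu-c}{V}\Big\|_p\le500\,a\,d\,p^2\,W_p(\mu,\nu).
\end{equation}

(ii) There is $C$, depending only on $\rho$, such that any two targets in a common closed ball of radius $L$ satisfy
\begin{align}
\|T_\mu-T_\nu\|_2&\le CpL\,\big(W_p(\mu,\nu)/L\big)^{p/(2p+2)},&&1\le p<\infty,\label{eq:map}\\
\|T_\mu-T_\nu\|_{2p/(p+1)}&\le Cp\,\big(L\,W_p(\mu,\nu)\big)^{1/2},&&2\le p<\infty.\label{eq:root}
\end{align}
\end{theorem}

For $L=1$, the choice $p=2+\log(2/W_\infty)$ in \eqref{eq:map} gives $\|T_\mu-T_\nu\|_2\le CW_\infty^{1/2}\log(4/W_\infty)$.

\begin{theorem}[Sharpness]\label{thm:sharp}
(i) For $p>2$, no constant smaller than $\Lambda_p$ makes \eqref{eq:one} true for all the sources $\gamma_d$, $d\ge1$. Moreover $\Lambda_p\sim\sqrt{2/\pi}\,p$ as $p\to\infty$.

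(ii) Let $d\ge3$ and $\rho=\gamma_d$. For small $s>0$ there are five-point targets $\mu_s,\nu_s$ in the closed unit ball with
\[
\|u_{\mu_s}-u_{\nu_s}\|_1\ge cs^2,\qquad W_p(\mu_s,\nu_s)\le Cs^{1+2/p}\quad(p\ge1),
\]
where $c,C>0$. Hence \eqref{eq:two} fails for $1\le p<2$, whatever the coefficient.

(iii) For $d\ge2$ and every log-concave source, the exponents in \eqref{eq:map} and \eqref{eq:root} cannot be increased.

(iv) Let $d\ge3$ and let $\rho$ be uniform on a cube. There is no $C$ such that $\|T_\mu-T_\nu\|_2\le CW_\infty(\mu,\nu)^{1/2}$ for all targets in the unit ball.
\end{theorem}

Let $C_p$ be the least constant that can replace $p-1$ in \eqref{eq:two} in all dimensions. Then $C_2=1$, and for $p>2$ the theorems give
\[
\Lambda_p\le C_p\le\min\{p-1,\,2^{1/p}\Lambda_p\},\qquad\text{so that}\qquad C_p\sim\sqrt{2/\pi}\,p.
\]
We have not determined $C_p$ exactly for $2<p<\infty$. Nor do we know whether (ii) and (iv) have counterparts in the plane.

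\section{Calculations on admissible fields}\label{sec:fields}

In this section and the next, $\Omega$ is an open ball centered at the origin with outer normal $n$, the function $V\in C^\infty(\overline\Omega)$ is convex, and $\rho$ is the probability measure proportional to $e^{-V}1_\Omega\,dx$. We call $\rho$ a \emph{smooth source}. Fix $\phi\in C^\infty(\overline\Omega)$ with $D^2\phi>0$ on $\overline\Omega$, and put $A=(D^2\phi)^{-1}$. No constant in our estimates will depend on $\phi$.

A vector field $X$ is \emph{admissible} if $X=A\nabla h$ with $h\in C^\infty(\overline\Omega)$, and $X\cdot n=0$ on $\partial\Omega$. This notion does not involve $V$. For a smooth function $P$ write
\[
\delta_PX=\nabla P\cdot X-\dv X=-e^P\dv(e^{-P}X).
\]
For $F\in L^2(\rho)$, the Neumann problem
\begin{equation}\label{eq:neumann}
\int A\nabla h\cdot\nabla\eta\,d\rho=\int\Big(F-\int F\,d\rho\Big)\eta\,d\rho\qquad\text{for all }\eta\in H^1(\Omega)
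\end{equation}
has a solution $h\in H^1(\Omega)$, unique up to a constant. We set $\cR F=A\nabla h$. The operator $\cR$ is continuous on $L^2(\rho)$. If $F$ is smooth on $\overline\Omega$, then $\cR F$ is the unique admissible field with $\delta_V\cR F=F-\int F\,d\rho$.

The first lemma is the Bochner inequality of \cite{LMa,WW}.

\begin{lemma}\label{lem:bochner}
If $X$ is admissible and $P\in C^\infty(\overline\Omega)$, then
\begin{equation}\label{eq:bochner}
\int_\Omega\Big(\frac1d(\dv X)^2+D^2P[X,X]\Big)e^{-P}dx\le\int_\Omega(\delta_PX)^2e^{-P}dx.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $D^2\phi\,X=\nabla h$ shows that $D^2\phi\,DX$ is symmetric. So $DX$ has real eigenvalues, and $\operatorname{tr}((DX)^2)\ge(\dv X)^2/d$. A direct calculation gives
\[
\delta_P\big(X\,\delta_PX+(DX)X\big)=(\delta_PX)^2-\operatorname{tr}((DX)^2)-D^2P[X,X].
\]
The integral of the left side against $e^{-P}dx$ is $-\int_{\partial\Omega}((DX)X)\cdot n\,e^{-P}$. This is nonnegative, because differentiating $X\cdot x=0$ along the tangent vector $X$ yields $((DX)X)\cdot x=-|X|^2$ on $\partial\Omega$.
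\end{proof}

\begin{lemma}[Exponential inequality]\label{lem:exp}
If $D^2V\ge\kappa I$ and $X$ is admissible, then
\[
\int\exp\Big(-\delta_VX-\frac\kappa2|X|^2\Big)d\rho\ge1.
\]
\end{lemma}

\begin{proof}
Write $X=A\nabla h$ and fix $z\in\Omega$. Minimize over $\overline\Omega$ the function
\[
\Xi(x)=(x-z)\cdot\nabla\phi(x)-\phi(x)+h(x),\qquad\text{for which}\qquad\nabla\Xi=D^2\phi\,(x+X-z).
\]
At a boundary point the vector $-An$ points strictly inwards, and the derivative of $\Xi$ in that direction is $-(x-z)\cdot n<0$. So the minimum is attained at an interior point. There $x+X(x)=z$ and $D^2\Xi=D^2\phi\,(I+DX)\ge0$.

Thus $x\mapsto x+X(x)$ maps onto $\Omega$ the set
\[
\Gamma=\{x\in\Omega:\ x+X(x)\in\Omega,\ D^2\phi\,(I+DX)\ge0\}.
\]
On $\Gamma$ the eigenvalues of $I+DX$ are nonnegative, so $0\le\det(I+DX)\le e^{\dv X}$. By the area formula and strong convexity,
\[
\int_\Omega e^{-V}dx\le\int_\Gamma e^{-V(x+X)}\det(I+DX)\,dx\le\int_\Omega e^{-V-\nabla V\cdot X-\kappa|X|^2/2+\dv X}dx.\qedhere
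\]
\end{proof}

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $N$ be a bounded measurable matrix field such that $\|NX\|_2\le\|\delta_VX\|_2$ for all admissible $X$. Then, for $2\le p<\infty$ and smooth $F$,
\[
\|N\cR F\|_q\le(p-1)\|F\|_q.
\]
In particular $\|NX\|_q\le(p-1)\|\delta_VX\|_q$ for all admissible $X$.
\end{lemma}

\begin{proof}
\textbf{1}. By density, $\|N\cR G\|_2\le\|G\|_2$ for all $G\in L^2(\rho)$. So we may assume $p>2$. For $\lambda>0$ and $\alpha,\beta\ge0$, Burkholder's function is
\begin{equation}\label{eq:B}
\cB_\lambda(\alpha,\beta)=\begin{cases}\beta^2-\alpha^2,&\alpha+\beta\le\lambda,\\ \lambda^2-2\lambda\alpha,&\alpha+\beta>\lambda.\end{cases}
\end{equation}
It satisfies $\cB_\lambda\le\lambda^2-2\lambda\alpha$ everywhere, and $\cB_\lambda\le\beta^2-\alpha^2$ when $\alpha\le\lambda$. We claim that
\begin{equation}\label{eq:claim}
\int\cB_\lambda(|F|,|N\cR F|)\,d\rho\le0.
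\end{equation}
If $\lambda\le\|F\|_1$, this follows from the first bound on $\cB_\lambda$.

\textbf{2}. Let $\lambda>\|F\|_1$. By the Poincar\'e inequality on $\Omega$, the convex functional
\[
k\longmapsto\int\Big(\frac12A\nabla k\cdot\nabla k+\lambda|k|-Fk\Big)d\rho
\]
is coercive on $H^1(\Omega)$. Let $k$ be a minimizer and $E=\{k\ne0\}$. The Euler--Lagrange equation provides a function $G$ with $|G|\le\lambda$, with $G=\lambda\sgn k$ on $E$, and with
\[
\int A\nabla k\cdot\nabla\eta\,d\rho=\int(F-G)\eta\,d\rho\qquad\text{for all }\eta\in H^1(\Omega).
\]
Hence $A\nabla k=\cR F-\cR G$, and $k\in H^2_{\rm loc}(\Omega)$ by elliptic regularity. Both $\nabla k$ and $D^2k$ vanish almost everywhere on $\{k=0\}$. Therefore
\[
G=F\quad\text{and}\quad\cR G=\cR F\qquad\text{almost everywhere outside }E.
\]
Take $\eta=\max\{-1,\min\{k/\epsilon,1\}\}$ and let $\epsilon\to0$. This gives $\int_E(F-G)\sgn k\,d\rho\ge0$, so $\int_E|F|\,d\rho\ge\lambda\rho(E)$. By the two bounds on $\cB_\lambda$, the integral in \eqref{eq:claim} is at most
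\[
\int_{E^c}\big(|N\cR G|^2-G^2\big)d\rho+\int_E(\lambda^2-2\lambda|F|)\,d\rho\le\int_EG^2d\rho-\lambda^2\rho(E)=0.
\]

\textbf{3}. Integrate \eqref{eq:claim} against $\lambda^{q-3}d\lambda$. Lemma \ref{lem:burk} gives $\int\big(|N\cR F|^q-(p-1)^q|F|^q\big)d\rho\le0$.
\end{proof}

\section{Estimates of admissible fields in $L^q$}

\begin{proposition}\label{prop:strong}
Assume $D^2V\ge\kappa I$ with $\kappa>0$, and let $F$ be smooth. For $2\le p<\infty$,
\[
\|\cR F\|_q\le(p-1)\kappa^{-1/2}\|F\|_q.
\]
If $p>2$ and $F\ge0$, then $\|\cR F\|_q\le\Lambda_p\kappa^{-1/2}\|F\|_q$.
\end{proposition}

\begin{proof}
By \eqref{eq:bochner} with $P=V$, Lemma \ref{lem:extra} applies to $N=\sqrt\kappa\,I$. This is the first assertion.

For the second, let $X=\cR F$ and $m=\int F\,d\rho$. Lemma \ref{lem:exp}, applied to $sX$ with $s>0$, gives
\[
\int\big(e^{-sF-s^2\kappa|X|^2/2}-1+sF\big)d\rho\ge e^{-sm}-1+sm\ge0.
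\]
Integrating against $s^{-1-q}ds$, we get $\int H(F,\sqrt\kappa|X|)\,d\rho\ge0$. By Lemma \ref{lem:H}, $\|F\|_q\ge z_q\sqrt\kappa\,\|X\|_q$.
\end{proof}

Without strong convexity a weight is needed. For $p=2$, the next estimate is due to Wang and Wang \cite{WW}, with a better constant.

\begin{proposition}\label{prop:weighted}
Assume $V\ge1$ and $|x|\le aV$ on $\Omega$. For $2\le p<\infty$ and admissible $X$,
\[
\|X\|_q\le500\,a\,d\,p^2\,\|V\delta_VX\|_q.
\]
\end{proposition}

\begin{proof}
\textbf{1}. Put
\[
M=8p\sqrt d,\qquad\omega=M+V,\qquad P=\omega-q\log\omega.
\]
Since $\omega\ge17$ and $q\le2$, the function $P$ is convex and $\omega/2\le P\le\omega$. In particular $P\ge1$ and $|x|\le2aP$. Until the last paragraph of the proof, norms refer to the measure $e^{-P}dx$ on $\Omega$. Write $F=\delta_PX$ and $\sigma=\nabla P\cdot X=F+\dv X$. By \eqref{eq:bochner},
\begin{equation}\label{eq:sigma}
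\|\sigma\|_2\le2\sqrt d\,\|F\|_2.
\end{equation}

\textbf{2}. Let $\xi=x/(2aP)$, so that $|\xi|\le1$, and let
\[
b=\frac{|\xi|^2}{16},\qquad Y=(D\xi)X=\frac{X}{2aP}-\frac{\sigma\xi}{P}.
\]
The field $P\xi$ is linear, so $P\,D^2\xi[X,X]=-2\sigma Y-\xi\,D^2P[X,X]$. Hence
\[
D^2b[X,X]=\frac18\big(|Y|^2+\xi\cdot D^2\xi[X,X]\big)\ge\frac1{16}|Y|^2-\frac14\sigma^2-\frac18D^2P[X,X].
\]
Also $(\delta_{P+b}X)^2=(F+\xi\cdot Y/8)^2\le2F^2+|Y|^2/32$. Inequality \eqref{eq:bochner} for $P+b$, followed by \eqref{eq:sigma}, gives
\[
\frac1{32}\int|Y|^2e^{-P-b}dx\le\int\Big(2F^2+\frac14\sigma^2\Big)e^{-P-b}dx\le3d\,\|F\|_2^2.
\]
As $b\le1/16$, it follows that $\|Y\|_2\le11\sqrt d\,\|F\|_2$. Therefore
\begin{equation}\label{eq:XP}
\|X/P\|_2\le2a\big(\|Y\|_2+\|\sigma\|_2\big)\le26a\sqrt d\,\|F\|_2.
\end{equation}

\textbf{3}. Estimates \eqref{eq:sigma} and \eqref{eq:XP} hold for every admissible field. Lemma \ref{lem:extra}, for the smooth source with potential $P$, extends both to $L^q$ with an extra factor $p-1$. Since $F=\delta_VX-q\sigma/(\omega-q)$,
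\[
\|F\|_q\le\|\delta_VX\|_q+\frac{4\sqrt d\,(p-1)}{M-2}\|F\|_q\le\|\delta_VX\|_q+\frac12\|F\|_q.
\]
Thus $\|X/\omega\|_q\le\|X/P\|_q\le52a\sqrt d\,(p-1)\|\delta_VX\|_q$.

The measure $e^{-P}dx$ is a multiple of $\omega^qd\rho$. So in $L^q(\rho)$ the last estimate reads $\|X\|_q\le52a\sqrt d\,(p-1)\|\omega\,\delta_VX\|_q$. We conclude with $\omega\le9p\sqrt d\,V$.
\end{proof}

\section{Linear potential stability and its consequences for maps}

We use the following regularity theorem of Caffarelli \cite{Caf} and Urbas \cite{Ur}. Suppose that two probability measures have smooth positive densities on closed balls $\overline\Omega$ and $\overline B$. Then the Brenier potential belongs to $C^\infty(\overline\Omega)$, its Hessian is positive definite on $\overline\Omega$, and its gradient is a diffeomorphism onto $\overline B$.

\begin{proposition}[Smooth targets]\label{prop:path}
Let $\rho$ be a smooth source and $2\le p<\infty$. Let $\mu_t$, $0\le t\le1$, have smooth positive densities on a closed ball $\overline B$, with $W_p(\mu_s,\mu_t)\le\ell|s-t|$. Let $F$ be smooth, and assume $\|\cR F\|_q\le K$ for every choice of $\phi$ in Section \ref{sec:fields}. Then
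\[
\Big|\int F\,(u_{\mu_1}-u_{\mu_0})\,d\rho\Big|\le K\ell.
\]
\end{proposition}

\begin{proof}
\textbf{1}. Write $u_s=u_{\mu_s}$. Fix $t$ and take $\phi=u_t$, with Legendre transform $\phi^*$. The constants in $O(\cdot)$ below may depend on $t$. We begin with an argument from \cite{MBNW}. On $\overline B\times\overline B$ the quantity
\[
\mathcal D(y,y')=\phi^*(y)-\phi^*(y')-\nabla\phi^*(y')\cdot(y-y')
\]
is comparable to $|y-y'|^2$. For a coupling $(y,y')$ of $\mu_s$ and $\mu_t$, only the term $y\cdot\nabla\phi^*(y')$ has a mean that depends on the coupling, and $\nabla\phi^*(y')$ has law $\rho$. By the optimality of $\nabla u_s$, the coupling $(\nabla u_s,\nabla u_t)_\#\rho$ minimizes the mean of $\mathcal D$. Hence
\[
\|\nabla u_s-\nabla u_t\|_2=O\big(W_2(\mu_s,\mu_t)\big)=O(|s-t|).
\]

\textbf{2}. Let $X=\cR F=A\nabla h$ and $g=h\circ\nabla\phi^*$, so that $\nabla g\circ\nabla\phi=X$. Taylor's formula, Step 1 and \eqref{eq:neumann} give
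\[
\int g\,d(\mu_s-\mu_t)=\int X\cdot\nabla(u_s-u_t)\,d\rho+O(|s-t|^2)=\int F(u_s-u_t)\,d\rho+O(|s-t|^2).
\]
Taylor's formula along a $W_p$-optimal coupling gives instead
\[
\Big|\int g\,d(\mu_s-\mu_t)\Big|\le\|\nabla g\|_{L^q(\mu_t)}W_p(\mu_s,\mu_t)+O(|s-t|^2)\le K\ell|s-t|+O(|s-t|^2).
\]
So $t\mapsto\int Fu_t\,d\rho$ has pointwise Lipschitz constant at most $K\ell$ at every point of $[0,1]$. It is therefore $K\ell$-Lipschitz.
\end{proof}

For the maps in the range $p<2$ we need one more lemma. It is a truncated version of the duality gap argument of \cite{Me,WW2}.

\begin{lemma}\label{lem:tv}
Let $\rho$ be a log-concave source. Let $u,v$ be $1$-Lipschitz convex functions on $\R^d$, and $w=u-v$. Suppose that $(\nabla u)_\#\rho$ and $(\nabla v)_\#\rho$ have a coupling $(Y,Y')$ with $\mathbb P(Y\ne Y')\le m$. Then
\[
\int_{\{|w|\le t\}}|\nabla w|\,d\rho\le C\sqrt{tm}\qquad\text{for }t\ge m>0,
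\]
where $C$ depends only on $\rho$.
\end{lemma}

\begin{proof}
\textbf{1}. By gluing, there are random points $x,x'$ of law $\rho$ with $Y=\nabla u(x)$ and $Y'=\nabla v(x')$. Put
\[
D=v(x)-v(x')-Y'\cdot(x-x')\ge0.
\]
On $\{Y=Y'\}$, the convexity of $u$ gives $w(x')-w(x)\ge D$. Let $\tau$ be the truncation to $[-2t,2t]$. The variable $\tau(w(x'))-\tau(w(x))$ has mean zero and is at least $-4t$. It is nonnegative on $\{Y=Y'\}$, and at least $\min\{D,t\}$ on the event $\mathcal G=\{Y=Y',\ |w(x)|\le t\}$. Hence
\[
\E\big[\min\{D,t\}1_{\mathcal G}\big]\le4tm.
\]

\textbf{2}. Let $h=\sqrt{tm}$, so that $m\le h\le t$. For a unit vector $e$ put
\[
R_e(x)=v(x+he)-v(x)-h\nabla v(x)\cdot e\ge0.
\]
The integral of $R_e$ over any line parallel to $e$ is $h^2/2$ times the total mass of $\partial_{ee}v$ on that line, hence at most $h^2$. The density of $\rho$ is at most $Z^{-1}e^{-|x|/a}$, so $\int R_e\,d\rho\le Ch^2$.

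On $\mathcal G$ we have $v(x+he)\ge v(x)-D+hY\cdot e$, that is, $h\nabla w(x)\cdot e\le D+R_e(x)$. Also $h\nabla w\cdot e\le2t$. Therefore
\[
h\nabla w(x)\cdot e\le2\min\{D,t\}+R_e(x)\qquad\text{on }\mathcal G.
\]
Using the $2d$ vectors $e=\pm e_i$, we bound the integral in the statement by $2m+C(tm/h+h)$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:strong} and Theorem \ref{thm:general}(i)]
\textbf{1}. Let $V_n$ be the infimal convolution of $V$ with $n|\cdot|$, mollified by $\zeta_{1/n^2}$. Mollification raises this $n$-Lipschitz convex function by an amount between $0$ and $1/n$. So $V_n$ is smooth and convex, $V_n\to V$ pointwise, and $V_n\ge\max\{1,|x|/a\}$ for large $n$.

For Theorem \ref{thm:strong} we regularize $V-\frac\kappa2|x|^2$ instead, and add the quadratic term back. Then $D^2V_n\ge\kappa I$, and for large $n$ the function $V_n-\frac\kappa2|x|^2$ lies above a fixed affine function. In both cases, let $\rho_n$ be the smooth source on $B(0,n)$ with potential $V_n$. Its density converges to that of $\rho$ in $L^1$ and locally uniformly on $U$.

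\textbf{2}. Take a $W_p$-optimal coupling $(Y_0,Y_1)$ of $\mu$ and $\nu$, and set
\[
Y^n_t=\big((1-t)Y_0+tY_1\big)1_{\{|Y_0|+|Y_1|\le n\}},\qquad
\mu^n_t=(1-e^{-n})\operatorname{Law}(Y^n_t)*\zeta_{1/n}+e^{-n}\operatorname{Unif}B(0,n+1).
\]
This path satisfies the hypothesis of Proposition \ref{prop:path} with $\ell=W_p(\mu,\nu)$. Its endpoints converge weakly to $\mu$ and $\nu$, with bounded second moments. Let $u_n,v_n$ be the normalized potentials from $\rho_n$ to the two endpoints, and $w_n=u_n-v_n$.

Combine Proposition \ref{prop:path} with Proposition \ref{prop:strong} or Proposition \ref{prop:weighted}. Take the supremum over all smooth $F$, over the nonnegative ones, or over those of mean zero. By duality, this gives \eqref{eq:two}, \eqref{eq:one} and \eqref{eq:weighted} respectively, with $w_n,\rho_n,V_n$ on the left and $W_p(\mu,\nu)$ on the right. In the last case we subtract the minimizing constant from $w_n$.

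\textbf{3}. The gradients $\nabla u_n$ are bounded in $L^2_{\rm loc}(U)$, and hence locally bounded by convexity. Fix $x_0\in U$. Along a subsequence, $u_n-u_n(x_0)$ converges locally uniformly on $U$ to a convex function, and the gradients converge almost everywhere. The limiting gradient pushes $\rho$ to $\mu$, so it is $T_\mu$. The same holds for $v_n$.

The bounds of Step 2 keep $w_n(x_0)$ bounded. So a subsequence of $w_n$ converges locally uniformly on $U$ to $u_\mu-u_\nu-c$ for some $c$. Fatou's lemma gives \eqref{eq:weighted}. In the strongly convex case, $w_n$ has mean zero and is bounded in $L^2(\rho_n)$. The means therefore pass to the limit, and $c=0$. Fatou's lemma now gives \eqref{eq:two} and \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
\textbf{1}. Translate and dilate the targets so that they lie in $\overline B(0,1)$. The potentials then extend to $1$-Lipschitz convex functions on $\R^d$. Let $p\ge2$ and $r=2p/(p+1)$. Let $w=u_\mu-u_\nu-c$, where $c$ attains the infimum in \eqref{eq:weighted}. For an integer $k\ge1$, the convex set $K_k=\{V\le k\}$ lies in $\overline B(0,ak)$, and
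\[
\int_{K_k}|w|^pdx\le Ze^kk^p\|w/V\|_p^p.
\]
Lemma \ref{lem:GN} and \eqref{eq:weighted} give
\[
\int_{K_k}|\nabla w|^rdx\le Ck^de^{k/3}\big(p^2W_p(\mu,\nu)\big)^{r/2}.
\]
On $\{k-1<V\le k\}$ the density of $\rho$ is at most $Z^{-1}e^{1-k}$. Summing over $k>R$, we obtain
\begin{equation}\label{eq:tail}
\int_{\{V>R\}}|\nabla w|^rd\rho\le Ce^{-R/2}\big(p^2W_p(\mu,\nu)\big)^{r/2},\qquad R\ge0.
\end{equation}
For $R=0$ this is \eqref{eq:root}. Since $|\nabla w|^2\le2|\nabla w|^r$, it also gives \eqref{eq:map} for $p\ge2$.

\textbf{2}. Suppose that $\mu,\nu$ can be coupled so as to differ with probability at most $m$, and take $p=2$ in Step 1. Split $\R^d$ into $\{|w|\le t\}$, $\{|w|>t,\ V\le R\}$ and the rest, which lies in $\{V>R\}$. On these three sets use Lemma \ref{lem:tv}, Chebyshev's inequality with \eqref{eq:weighted}, and \eqref{eq:tail}. For $t\ge m$ the result is
\begin{equation}\label{eq:three}
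\|T_\mu-T_\nu\|_2^2\le C\Big(\sqrt{tm}+\frac{R^2W_2(\mu,\nu)^2}{t^2}+e^{-R/2}W_2(\mu,\nu)^{2/3}\Big).
\end{equation}

\textbf{3}. Now let $1\le p<2$ and $\mu\ne\nu$. Let $(Y,Y')$ be a $W_p$-optimal coupling, and define $\epsilon>0$ by $\epsilon^{p+1}=W_p(\mu,\nu)^p$. For $j\ge0$ let
\[
Y_j=Y'\ \text{ if }|Y-Y'|\le2^j\epsilon,\qquad Y_j=Y\ \text{ otherwise},
\]
and let $\mu_j$ be the law of $Y_j$. Then $\mu_j=\nu$ for large $j$. We have $W_2(\mu,\mu_0)^2\le\epsilon^3$, so $\|T_\mu-T_{\mu_0}\|_2^2\le C\epsilon$ by Step 1. For $j\ge1$,
\[
\mathbb P(Y_j\ne Y_{j-1})\le2^{1-j}\epsilon,\qquad W_2(\mu_j,\mu_{j-1})^2\le(2^j\epsilon)^{2-p}\epsilon^{p+1}\le2^j\epsilon^3.
\]
With $m=2^{1-j}\epsilon$, $t=2^{3j/5}\epsilon$ and $R=j$, inequality \eqref{eq:three} gives
\[
\|T_{\mu_j}-T_{\mu_{j-1}}\|_2^2\le Cj^22^{-j/5}\epsilon.
\]
The square roots are summable. Hence $\|T_\mu-T_\nu\|_2\le C\epsilon^{1/2}$, which is \eqref{eq:map}.
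\end{proof}

\section{Sharpness of the coefficient, the range and the exponents}

\subsection{The coefficient}

We linearize about quadratic potentials with widely separated eigenvalues. In this limit Brenier maps become triangular, as in \cite{CGS}, and stability turns into a martingale inequality. The stopping time that we use is the classical extremal one of \cite{Da}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
\textbf{1}. The asymptotic formula is part of Lemma \ref{lem:H}. Suppose that \eqref{eq:one} holds for all $\rho=\gamma_d$ with $K$ in place of $\Lambda_p$. Let
\[
\phi=\frac12\sum_i\eta^ix_i^2,\qquad\partial_j^*=x_j-\partial_j,\qquad J_i=\sum_j\partial_j^*a_{ij},
\]
where $\eta>0$ and $(a_{ij})$ is an antisymmetric matrix with entries in $C_c^\infty(\R^d)$. Since $\sum_i\partial_i^*J_i=0$, the flow $\Phi_\epsilon$ of $J$ preserves $\gamma_d$. For $\psi\in C_c^\infty(\R^d)$ and small $\epsilon$, the function $\phi+\epsilon\psi$ is convex. Couple its gradient with $\nabla\phi\circ\Phi_\epsilon$, apply the assumed inequality and let $\epsilon\to0$. We get
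\begin{equation}\label{eq:lin}
\|(\psi-\E\psi)_\pm\|_p\le K\|\nabla\psi-D^2\phi\,J\|_p.
\end{equation}
By cutting off, this extends to polynomial $\psi$ and $a_{ij}$.

\textbf{2}. Let $w$ be a polynomial vector field, and let $\E_i$ denote conditional expectation given $x_1,\dots,x_i$. Let $\psi_i$ be the polynomial in $x_1,\dots,x_i$ with $\partial_i\psi_i=\E_iw_i$ and $\E_{i-1}\psi_i=0$. Then $\psi=\sum_i\psi_i$ has mean zero, and $\E_i(\partial_i\psi-w_i)=0$. Expanding in Hermite polynomials, we can write
\[
\partial_i\psi-w_i=\sum_{j>i}\partial_j^*b_{ij}
\]
with polynomials $b_{ij}$. Choose $a_{ij}=-a_{ji}=\eta^{-i}b_{ij}$ for $i<j$. Then
\[
(\nabla\psi-D^2\phi\,J)_i=w_i+\sum_{j<i}\eta^{i-j}\partial_j^*b_{ji}.
\]
Letting $\eta\to0$ in \eqref{eq:lin} gives $\|\psi_\pm\|_p\le K\|w\|_p$.

Now let each $X_i$ be a bounded measurable function of $x_1,\dots,x_{i-1}$, and let $F=1+\sum_iX_ix_i$. Gaussian integration by parts gives $\E[X\cdot w]=\sum_i\E[X_i\partial_i\psi]=\E[F\psi]$. Polynomials are dense in $L^p(\gamma_d)$, so
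\begin{equation}\label{eq:mart}
\|X\|_q\le K\big(\|F_+\|_q+\|F_-\|_q\big).
\end{equation}

\textbf{3}. Let $S_t$ be a Brownian motion started at $1$. For $T>0$ put
\[
\sigma=\inf\{t:S_t\le z_q\sqrt t\},\qquad\tau=\min\{\sigma,T\}.
\]
Let $\tau_d$ be the first point of the grid $\{iT/d:1\le i\le d\}$ at which $S_t\le z_q\sqrt t$, or $T$ if there is none. Take for $x_i$ the normalized increments of $S$ on the grid, and $X_i=\sqrt{T/d}\,1_{\{\tau_d\ge iT/d\}}$. Then $|X|^2=\tau_d$ and $F=S_{\tau_d}$.

By the strong Markov property, the path goes strictly below the curve $z_q\sqrt t$ immediately after $\sigma$. So $\tau_d\to\tau$ almost surely as $d\to\infty$. Since $S_\tau\ge0$, dominated convergence in \eqref{eq:mart} yields
\begin{equation}\label{eq:BM}
\E\tau^{q/2}\le K^q\,\E S_\tau^q.
\end{equation}

\textbf{4}. Optional stopping for the martingales $S_t$ and $e^{-sS_t-s^2t/2}$ gives
\[
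\E H(S_\tau,\sqrt\tau)=H(1,0)>0.
\]
On the cone $\alpha\ge z_q\beta\ge0$, the function $H$ is nonnegative and vanishes only where $\alpha=z_q\beta$. By homogeneity, for every $z>z_q$ there is $C_z$ with $\alpha^q\le z^q\beta^q+C_zH(\alpha,\beta)$ on this cone. Hence
\begin{equation}\label{eq:BM2}
\E S_\tau^q\le z^q\,\E\tau^{q/2}+C_zH(1,0).
\end{equation}
Suppose that $\E\sigma^{q/2}<\infty$. By \eqref{eq:BM2} and Doob's inequality, $\sup_{t\le\sigma}S_t\in L^q$. Letting $T\to\infty$, we would get $H(1,0)=\E H(S_\sigma,\sqrt\sigma)=0$, which is false. So $\E\tau^{q/2}\to\infty$ as $T\to\infty$. Now \eqref{eq:BM} and \eqref{eq:BM2} give $Kz\ge1$ for every $z>z_q$, that is, $K\ge\Lambda_p$.
\end{proof}

\subsection{The range of $p$}

In the next example, tilting a thin cell changes the proportions in which it takes mass from its four neighbours.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
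\textbf{1}. Let
\[
v=\max\{|x_2|,\ |x_3|+s,\ s(1+x_1)\},\qquad\nu_s=(\nabla v)_\#\gamma_d.
\]
The atoms of $\nu_s$ are $\pm e_2$, $\pm e_3$ and $se_1$. Let $m$ be the mass of the last one, and obtain $\mu_s$ by moving it to the origin. Then $W_p(\mu_s,\nu_s)\le sm^{1/p}$. The potential of $\mu_s$ is a maximum of five affine functions. By uniqueness and reflection symmetry, up to a constant it has the form
\[
u=\max\{|x_2|,\ |x_3|+b,\ k\}.
\]
Define
\[
\Pi(b)=\gamma_d(|x_2|>|x_3|+b),\quad M(b,k)=\gamma_d(|x_2|<k,\ |x_3|+b<k),\quad Q(b,k)=\gamma_d(|x_3|+b<|x_2|<k).
\]
Let $\xi$ be a standard Gaussian variable. Comparing the masses of the central atoms, and those of $\pm e_2$, we get
\begin{equation}\label{eq:masses}
M(b,k)=\E M(s,s+s\xi)=m,\qquad\Pi(b)-\Pi(s)=Q(b,k)-\E Q(s,s+s\xi).
\end{equation}

\textbf{2}. The density of $(|x_2|,|x_3|)$ is $2/\pi+O(x_2^2+x_3^2)$. So, uniformly for $b\ge0$,
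\[
M(b,k)=\frac2\pi k(k-b)_++O(k^4),\qquad Q(b,k)=\frac1\pi(k-b)_+^2+O(k^4).
\]
In particular $m=\frac2\pi s^2\big(\frac12+\frac1{\sqrt{2\pi}}\big)+O(s^4)$, which gives the bound on $W_p$. Since $Q\le M$, \eqref{eq:masses} implies $|\Pi(b)-\Pi(s)|\le m$. The function $\Pi$ is $C^1$ with $\Pi'<0$, so $b=s+O(s^2)$.

The equation $M(b,k)=m$ now gives $k=O(s)$, and then $(k-b)/s\to\beta$, where $\beta>0$ solves
\[
\beta^2+\beta=\frac12+\frac1{\sqrt{2\pi}}.
\]
Note that $\beta^2\ne1/2$. The second equation in \eqref{eq:masses} becomes
\[
\Pi(b)-\Pi(s)=\frac{s^2}\pi\Big(\beta^2-\frac12+o(1)\Big),
\]
so $|b-s|\ge cs^2$. For small $s$, the difference $u-v$ equals $0$ on $\{|x_1|,|x_3|<1,\ |x_2|>2\}$, and it equals $b-s$ on $\{|x_1|,|x_2|<1,\ |x_3|>2\}$. No additive constant is close to both values, and the lower bound on $\|u_{\mu_s}-u_{\nu_s}\|_1$ follows.
\end{proof}

\subsection{The map exponents}

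Part (iii) adapts the three-atom examples of \cite{OA,Ru}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Translate the source so that $0\in U$. Let $\nu$ be the image of $\rho$ under the gradient of $\max\{|x_1|,hx_2\}$. Its atoms are $\pm e_1$ and $he_2$. The last has mass $\rho(|x_1|<hx_2)$, which is comparable to $h$ as $h\to0$. Obtain $\mu$ by moving this atom to the origin, so that $W_p(\mu,\nu)\le Ch^{1+1/p}$.

Since $\mu$ lies on the first axis, $T_\mu$ depends only on $x_1$, and it vanishes on a slab of mass comparable to $h$. The marginal density of $x_1$ is bounded, so the slab has width at least $ch$. The slab tends to $\{x_1=0\}$, because $\nu(\{-e_1\})\to\rho(x_1<0)$. Its part in $\{x_2<0\}$ therefore has mass at least $c'h$, and there $|T_\nu|=1$. So $\|T_\mu-T_\nu\|_r^r\ge c'h$. Taking $r=2$ and $r=2p/(p+1)$ proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iv)]
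\textbf{1}. By an affine change of variables and a dilation of the targets, we may take $\rho$ uniform on $Q=[\frac12,\frac32]\times[-2,2]^{d-1}$ and allow targets in $\overline B(0,2)$. Suppose that the estimate holds. We use the coordinates $t=x_1$, $y=x_2/x_1$, $z=x_3$, and subscripts denote derivatives in them. The remaining coordinates play no role, and $dx_1dx_2dx_3=t\,dt\,dy\,dz$.

Let $\Theta\in C_c^\infty((-1,1)^2)$ be a function of $(y,z)$ that is even in $z$, and let $\theta=\Theta_y$. We shall deduce
\begin{equation}\label{eq:false}
\int|\theta_{yy}(y,0)|\,dy\le C\|\Delta\theta\|_\infty,\qquad\Delta\theta=\theta_{yy}+\theta_{zz},
\end{equation}
with $C$ independent of $\Theta$. Put
\[
\phi=\frac{x_2^2}{2x_1}+\frac{x_3^2}2,\qquad\psi=\theta_{zz}-12(t-1)\Delta\theta.
\]
The function $\phi$ is convex on $Q$, with $\nabla\phi=(-y^2/2,y,z)$. Integration over $\frac12\le t\le\frac32$ gives
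\begin{equation}\label{eq:moments}
\int\psi\,dt=\theta_{zz},\qquad\int t\psi\,dt=-\theta_{yy}.
\end{equation}

\textbf{2}. We need two flows. Let $\Phi_\epsilon$ be the flow of the field $J$ given in the new coordinates by
\[
\dot t=-\frac1t\int_{1/2}^t\big(\psi_{yy}+t'\psi_{zz}\big)(t',y,z)\,dt',\qquad\dot y=\frac{\psi_y}t,\qquad\dot z=\psi_z.
\]
It preserves the measure $t\,dt\,dy\,dz$. By \eqref{eq:moments}, $\dot t$ vanishes at $t=\frac32$ as well as at $t=\frac12$. By evenness, $\dot z$ vanishes at $z=0$. So $\Phi_\epsilon$ preserves $\rho$ on $Q\cap\{x_3>0\}$. In Euclidean coordinates,
\[
D^2\phi\,J=(-y\psi_y/t,\ \psi_y/t,\ \psi_z),\qquad\text{so}\qquad\nabla\psi-D^2\phi\,J=\psi_t\,e_1=-12\,\Delta\theta\,e_1.
\]

Next, $\psi=\partial_{x_2}\xi$ with $\xi=t(\Theta_{zz}-12(t-1)\Delta\Theta)$. The flow $\Psi_\epsilon$ of the field $(0,\partial_{x_3}\xi,-\partial_{x_2}\xi)$ preserves $\rho$. Let $\ell_\epsilon$ be the third component of $\Psi_{-\epsilon}$. Then $\ell_\epsilon\circ\Psi_\epsilon=x_3$, and $\ell_\epsilon=x_3+\epsilon\psi+O(\epsilon^2)$ in $C^2(Q)$.

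\textbf{3}. Fix a small $\delta>0$ and define
\[
u=\delta\phi+\delta^2|x|^2+(x_3)_+,\qquad v=\delta\phi+\delta^2|x|^2+(\ell_\epsilon)_+.
\]
For small $\epsilon$, both functions are maxima of two convex functions on $Q$. Their gradients push $\rho$ to targets $\mu,\nu$ in $\overline B(0,2)$. Couple $\nabla v(\Psi_\epsilon x)$ with $\nabla u(\Phi_{\epsilon/\delta}x)$ when $x_3>0$, and with $\nabla u(x)$ when $x_3<0$. Uniformly in $x$, the difference is
\[
\epsilon\big[(\nabla\psi-D^2\phi\,J)1_{\{x_3>0\}}+O(\delta)\big]+O(\epsilon^2),
\]
where $O(\delta)$ depends on $\Theta$, and $O(\epsilon^2)$ on $\Theta$ and $\delta$. Hence
\[
\limsup_{\epsilon\to0}\epsilon^{-1}W_\infty(\mu,\nu)\le12\|\Delta\theta\|_\infty+O(\delta).
\]
On the set where $x_3$ and $\ell_\epsilon$ have opposite signs, $|\nabla u-\nabla v|=1+O(\epsilon)$. This set has volume $\epsilon\int_{Q\cap\{x_3=0\}}|\psi|+o(\epsilon)$. By \eqref{eq:moments}, the last integral is at least $\int|\theta_{yy}(y,0)|\,dy$. Letting $\epsilon\to0$ and then $\delta\to0$ in the assumed estimate gives \eqref{eq:false}.

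\textbf{4}. Take an even $\chi\in C_c^\infty(-2,2)$ equal to $\cosh$ on $[-1,1]$, and $g\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. With $\lambda_j=2^j\pi$, let
\[
\Theta=g(y)\sum_{j=1}^N\lambda_j^{-3}\sin(\lambda_jy)\chi(\lambda_jz).
\]
Then, uniformly in $N$,
\[
\Delta\theta=g(y)\sum_{j=1}^N\cos(\lambda_jy)\,(\chi''-\chi)(\lambda_jz)+O(1).
\]
The $j$-th term vanishes unless $1\le\lambda_j|z|<2$. These sets are disjoint, so $\|\Delta\theta\|_\infty$ is bounded in $N$. On the other hand, $\theta_{yy}(y,0)=-\sum_{j\le N}\cos(\lambda_jy)$ on $[-\frac12,\frac12]$. The $L^1$ and $L^2$ norms of a lacunary series over a period are comparable \cite[Chapter V, \S8]{Zy}. So the left side of \eqref{eq:false} is at least $c\sqrt N$, a contradiction.
\end{proof}

\appendix

\section{Potential interpolation on convex sets}

The next lemma is a Gagliardo--Nirenberg inequality for differences of convex functions. Related bounds for the $L^2$ norm of the gradient are in \cite{DM,Ru,WW}.

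\begin{lemma}\label{lem:GN}
Let $w$ be a difference of two $1$-Lipschitz convex functions on $\R^d$, and let $K\subset\overline B(0,R)$ be convex. For $p\ge1$ and $r=2p/(p+1)$,
\[
\int_K|\nabla w|^rdx\le C_d\,R^{(d-1)p/(p+1)}\Big(\int_K|w|^pdx\Big)^{1/(p+1)}.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and H\"older's inequality in each coordinate direction, it suffices to treat $d=1$. By mollification we may assume that $w$ is smooth. The constants below are absolute.

Let $E_s=\{x\in K:s<|w'(x)|<2s\}$, which is empty for $s\ge2$, and let $N(s)$ be the number of its components. An endpoint of a component is an endpoint of $K$ or a point where $|w'|\in\{s,2s\}$. Since $\int|w''|\le4$, the coarea formula gives $\int_0^\infty N(s)\,ds\le C$.

On a component $I$, the function $w$ is monotone with $|w'|>s$. Hence $\int_I|w|^p\ge s^p|I|^{p+1}/(2^p(p+1))$. Summing over components with H\"older's inequality,
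\[
s^{r-1}|E_s|\le CN(s)^{p/(p+1)}\Big(\frac1s\int_{E_s}|w|^p\Big)^{1/(p+1)}.
\]
Now $\int_K|w'|^r\le C\int_0^\infty s^{r-1}|E_s|\,ds$, and $\int_0^\infty1_{E_s}(x)\,ds/s\le\log2$ for every $x$. H\"older's inequality in $s$ finishes the proof.
\end{proof}

\section{Two special functions}

In this appendix $p>2$. The first lemma is classical \cite{Bu,Os}.

\begin{lemma}\label{lem:burk}
For $\alpha,\beta\ge0$, the function \eqref{eq:B} satisfies
\begin{align*}
\frac{q(2-q)}2\int_0^\infty\cB_\lambda(\alpha,\beta)\lambda^{q-3}d\lambda&=(\alpha+\beta)^{q-1}\big(\beta-(p-1)\alpha\big)\\
&\ge q^{q-2}\big(\beta^q-(p-1)^q\alpha^q\big).
\end{align*}
The integral of $|\cB_\lambda|\lambda^{q-3}$ is at most $C_q(\alpha+\beta)^q$.
\end{lemma}

\begin{proof}
The identity and the last assertion follow by splitting the integral at $\lambda=\alpha+\beta$. For the inequality we may assume $\alpha+\beta=1$. It then says that
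\[
f(\alpha)=(1-\alpha)^q-(p-1)^q\alpha^q
\]
lies below $q^{2-q}(1-p\alpha)$, which is its tangent at $\alpha=1/p$. The function $f''$ is increasing on $(0,1)$ and negative at $1/p$. So it is enough to check $\alpha=1$. There the inequality reads $q^{2-q}(q-1)^{q-1}\le1$. By the weighted arithmetic-geometric mean inequality, the left side is at most $(2-q)q+(q-1)^2=1$.
\end{proof}

\begin{lemma}\label{lem:H}
The function \eqref{eq:H} is continuous and homogeneous of degree $q$, and $H(1,0)>0$. The function $h=H(\cdot,1)$ is strictly increasing and has one zero $z_q>0$. For some $c>0$,
\[
H(\alpha,\beta)\le c\,(\alpha^q-z_q^q\beta^q)\qquad\text{for all }\alpha,\beta\ge0.
\]
Finally, $z_q\sim\sqrt{\pi/2}\,(q-1)$ as $q\to1$.
\end{lemma}

\begin{proof}
The bracket in \eqref{eq:H} is at most $2\min\{s(\alpha+\beta),s^2(\alpha+\beta)^2\}$ in absolute value. This gives absolute convergence and continuity, and it justifies our uses of Fubini's theorem. Homogeneity follows by scaling, and clearly $H(1,0)>0>h(0)$. Hence $h(\alpha)=\alpha^qH(1,1/\alpha)\to\infty$. Differentiation and an integration by parts give
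\[
(q-1)h'(\alpha)=\int_0^\infty(\alpha+s)e^{-s\alpha-s^2/2}s^{1-q}ds,\qquad h''(\alpha)=\int_0^\infty e^{-s\alpha-s^2/2}s^{1-q}ds.
\]
So $h'>0$ and $\alpha h''\le(q-1)h'$. The second inequality says that $h$ is a concave function of $\alpha^q$. It therefore lies below its tangent at $\alpha^q=z_q^q$. Homogeneity and continuity give the stated bound on $H$.

For the asymptotics, write
\[
h(\alpha)=\frac\alpha{q-1}+\int_0^\infty\big(e^{-s\alpha-s^2/2}-1+s\alpha1_{\{s<1\}}\big)s^{-1-q}ds.
\]
For fixed $t>0$, dominated convergence shows that as $q\to1$,
\[
h(t(q-1))\to t+\int_0^\infty(e^{-s^2/2}-1)s^{-2}ds=t-\sqrt{\pi/2}.
\]
Since $h$ is increasing, $z_q/(q-1)\to\sqrt{\pi/2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} S.~G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999).
\bibitem{BS} H.~Br\'ezis and W.~A. Strauss, Semi-linear second-order elliptic equations in $L^1$, \emph{J. Math. Soc. Japan} 25 (1973).
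\bibitem{BSapp} \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.
\bibitem{Bu} D.~L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, \emph{Ann. Probab.} 12 (1984).
\bibitem{Ca} X.~Cabr\'e, Elliptic PDE's in probability and geometry: symmetry and regularity of solutions, \emph{Discrete Contin. Dyn. Syst.} 20 (2008).
\bibitem{Caf} L.~A. Caffarelli, Boundary regularity of maps with convex potentials II, \emph{Ann. of Math.} 144 (1996).
\bibitem{CGS} G.~Carlier, A.~Galichon and F.~Santambrogio, From Knothe's transport to Brenier's map and a continuation method for optimal transport, \emph{SIAM J. Math. Anal.} 41 (2010).
\bibitem{Da} B.~Davis, On the $L^p$ norms of stochastic integrals and other martingales, \emph{Duke Math. J.} 43 (1976).
\bibitem{DM} A.~Delalande and Q.~M\'erigot, Quantitative stability of optimal transport maps under variations of the target measure, \emph{Duke Math. J.} 172 (2023).
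\bibitem{Le} C.~Letrouit, Unstable optimal transport maps, arXiv:2510.13265.
\bibitem{LMa} C.~Letrouit and T.~Manole, Sharp stability of Brenier potentials and its link to Poincar\'e inequalities, arXiv:2610.37659.
\bibitem{LMe} C.~Letrouit and Q.~M\'erigot, Gluing methods for quantitative stability of optimal transport maps, arXiv:2411.04908.
\bibitem{MBNW} T.~Manole, S.~Balakrishnan, J.~Niles-Weed and L.~Wasserman, Plugin estimation of smooth optimal transport maps, \emph{Ann. Statist.} 52 (2024).
\bibitem{Me} Q.~M\'erigot, preprint on the sharp $W_1$-stability of Brenier maps (2026), Theorem 3.1, as quoted in \cite{WW,WW2}.
\bibitem{OA} OpenAI, Sharp one-third stability of Brenier maps, preprint (2026), github.com/openai/math.
\bibitem{Os} A.~Os\c{e}kowski, \emph{Sharp Martingale and Semimartingale Inequalities}, Birkh\"auser, 2012.
\bibitem{OSS} Y.~Ouyang, D.~Spector and C.~B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$, arXiv:2608.18068.
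\bibitem{Ru} Y.~Ruan, Sharp potential and Brenier map $W_2$-stability for log-concave sources, arXiv:2610.39272.
\bibitem{Ur} J.~Urbas, On the second boundary value problem for equations of Monge--Amp\`ere type, \emph{J. Reine Angew. Math.} 487 (1997).
\bibitem{WW} S.~Wang and X.~Wang, One-third H\"older stability of optimal transport maps from log-concave sources, arXiv:2611.05534.
\bibitem{WW2} S.~Wang and X.~Wang, Quantitative stability of optimal transport via regularization, arXiv:2610.09640.
\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
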